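\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Counting monotone triangles is $\SP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monotone triangles with bottom row $(1,2,\ldots,n)$ encode alternating sign matrices and are counted by a product. For a general bottom row one has Fischer's operator formula, a signed sum of exponentially many products, on which the signed bijections of Fischer--Konvalinka and Inoue are built. We prove that counting monotone triangles with a prescribed bottom row is $\SP$-complete, even when the row is written in unary. Thus, unless $\FP=\SP$, no determinant, Pfaffian or family of non-intersecting paths constructible in polynomial time can replace the operator formula. We also determine the complexity for all rational weights on inversions and on entries $-1$. The problem is polynomial at the free-fermion weights and when a weight vanishes, and it is $\SP$-hard in every other case. In particular, the transition probabilities of the stochastic six-vertex model with step initial condition are $\SP$-hard to compute.
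\end{abstract}

\tableofcontents

\section{Introduction}

A monotone triangle with $n$ rows is an array $(a_{i,j})_{1\le j\le i\le n}$ of integers with two properties:
\begin{itemize}
\item every row is strictly increasing,
\item $a_{i+1,j}\le a_{i,j}\le a_{i+1,j+1}$ whenever $i<n$.
\end{itemize}
Here is one with bottom row $(1,3,4,7)$:
\begin{equation}\label{eq:example}
\begin{array}{ccccccc}
&&&3&&&\\
&&3&&5&&\\
&2&&4&&5&\\
1&&3&&4&&7
\end{array}
\end{equation}
We write $\MT(\bk)$ for the set of monotone triangles with bottom row $\bk=(k_1,\ldots,k_n)$. For $\bk=(1,2,\ldots,n)$ they correspond to the $n\times n$ alternating sign matrices (ASMs). The product formula for their number was conjectured by Mills, Robbins and Rumsey \cite{MRR} and proved by Zeilberger \cite{Zeil} and Kuperberg \cite{Kup}. The same formula counts descending plane partitions (DPPs), which are families of non-intersecting lattice paths.

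If rows are only required to increase weakly, we obtain Gelfand--Tsetlin patterns, and these are counted by a product for \emph{every} bottom row. No such formula is known for monotone triangles. What is known is Fischer's operator formula \cite{Fis06}, which expresses $\#\MT(\bk)$ as a signed sum of $3^{\binom n2}$ numbers of Gelfand--Tsetlin patterns. Fischer and Konvalinka \cite{FK1,FK2} turned it into a signed bijection, or sijection, and made it the basis of their bijective treatment of ASMs and DPPs. Inoue \cite{Inoue} gave a version that respects the inversion number and the top entry, as well as a version that respects the $n+3$ statistics of Fischer and Schreier-Aigner \cite{AF}.

All these constructions pass through arbitrary bottom rows, and all of them carry the exponential sum along. For the row $(1,2,\ldots,n)$ the sum collapses to one determinant, even in the presence of weights \cite{BFZ}. Determinants and Pfaffians have recently been found for ASMs with a frozen corner as well \cite{Li,Liao}. One would like to know whether such a collapse always takes place, that is, whether monotone triangles are non-intersecting paths in disguise. We show that it does not, unless $\FP=\SP$.

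\begin{theorem}\label{thm:main}
Computing $\#\MT(\bk)$ from a strictly increasing sequence $\bk$ of positive integers is $\SP$-complete under polynomial-time Turing reductions. This holds even if the entries of $\bk$ are written in unary.
\end{theorem}

The theorem is one case of a dichotomy for the refined enumeration. Give each entry $a_{i,j}$ with $i<n$ the weight
\begin{itemize}
\item $u$ if $a_{i,j}=a_{i+1,j+1}$ (these entries are the inversions),
\item $v$ if $a_{i,j}=a_{i+1,j}$,
\item $y$ otherwise (these entries are the $-1$'s of the matrix).
\end{itemize}
The weight of a triangle is the product of the weights of its entries, so (\ref{eq:example}) has weight $u^2vy^3$. Let $\alpha(\bk)=\alpha(\bk;u,v,y)$ be the total weight of $\MT(\bk)$, and put
\[
w=y-u-v.
\]
Up to a simple factor, $\alpha(\bk)$ is the partition function of the six-vertex model on a rectangle, with domain wall conditions on three sides and the boundary condition $\bk$ on the fourth. The free-fermion case is $w=0$.

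\begin{theorem}\label{thm:dich}
Fix rational numbers $u,v,y$.
\begin{enumerate}
\item If $uvwy=0$, then $\alpha(\bk)$ can be computed in polynomial time, with $\bk$ written in binary.
\item If $uvwy\ne0$, then computing $\alpha(\bk)$ is $\SP$-hard under polynomial-time Turing reductions, with $\bk$ written in unary.
\end{enumerate}
\end{theorem}

The first part is easy and essentially known. The second is our result. Its consequences for ASMs, for sijections, for arithmetic circuits and for the stochastic six-vertex model are given in Section \ref{sec:cons}.

Let us compare this with earlier hardness results. Cai, Fu and Shao \cite{CFS} classified the complexity of the six-vertex model on arbitrary planar four-regular graphs. There the instance is encoded in the shape of the graph. Narayanan \cite{Nar} proved that Gelfand--Tsetlin patterns with prescribed row sums are hard to count, by a reduction which needs numbers written in binary. In our problem the graph is a rectangle of polynomial size, the weights are constant and integrable, and the entire input is a word along one side. We know of no earlier hardness result for the six-vertex model in this setting. By contrast, approximately uniform sampling from $\MT(\bk)$ takes polynomial time when $\bk$ is written in unary \cite{LRS}.

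Since no gadget can be drawn inside the rectangle, we build gadgets out of the bottom row. The operator formula is a polynomial in $\bk$, and we first show that counting gives access to its values at all points of a fixed number field. We then introduce the central notion of the paper:
\begin{quote}
A \emph{cluster} is a short block of consecutive entries of $\bk$, placed at complex distances from each other which make the leading terms of the operator formula vanish.
\end{quote}
When clusters are moved far apart, the operator formula degenerates into an exterior product with one factor for each cluster. For Gelfand--Tsetlin patterns every such factor is decomposable, and the product is a determinant. For monotone triangles, three entries in arithmetic progression with a difference $e^{2\pi i/3}$ produce a factor that is not decomposable. Section \ref{sec:clusters} establishes the degeneration, Section \ref{sec:exist} finds clusters for all weights, and Section \ref{sec:red} assembles them into a permanent.

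Several ingredients are borrowed. The hardness of the permanent and the use of interpolation in counting reductions are due to Valiant \cite{Val1,Val2}. Our last step is a version of Gurvits's theorem that mixed discriminants of matrices of rank two are hard \cite{Gur}. Construction \ref{con:anyP} uses the power series method of Bl\"aser and Jindal \cite{BJ}. Spaces of polynomials defined by conditions at single points, as in Construction \ref{con:splitP}, are familiar from Wilson's adelic Grassmannian \cite{Wil}.

Many of our statements are algorithms that later steps call as subroutines. Adapting the convention of \cite{FK1,Inoue}, we label them ``Construction'' and include the proof of correctness under the same label.

\section{Preliminaries}

\subsection{The operator formula}

Let $\Delta(\bk)=\prod_{i<j}(k_j-k_i)=\det(k_i^{j-1})$. We write $\partial_i$ for differentiation in the $i$-th variable and $E_i=e^{\partial_i}$ for the shift $k_i\mapsto k_i+1$. Define the polynomial
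\[
N_n(\bk)=\prod_{1\le i<j\le n}\left(uE_i+vE_j^{-1}+wE_iE_j^{-1}\right)\Delta(\bk).
\]
Its total degree is at most $\binom n2$.

\begin{proposition}[{\cite[Theorem 1]{Fis18}}]\label{prop:operator}
For integers $k_1<\cdots<k_n$,
\[
\alpha(\bk)=\frac{N_n(k_1+1,k_2+2,\ldots,k_n+n)}{\prod_{i<j}(j-i)}.
\]
\end{proposition}

The cited statement is the case $y=1$. The general case follows because both sides are homogeneous polynomials of degree $\binom n2$ in $u,v,y$; see also \cite{AF}.

\begin{remark}
Take $u=v=y=1$. For an arbitrary integer sequence $\bk$, the number $N_n(\bk)/\prod_{i<j}(j-i)$ is the size of the signed set of generalized monotone triangles in \cite{Inoue}. We shall go one step further and allow complex bottom rows.
\end{remark}

\begin{lemma}\label{lem:sym}
If $S$ is a symmetric power series in $n$ variables, then $S(\partial_1,\ldots,\partial_n)\Delta=S(0)\Delta$.
\end{lemma}

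\begin{proof}
A homogeneous component of $S$ of positive degree sends $\Delta$ to an alternating polynomial of degree less than $\binom n2$. Such a polynomial is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}(1)]
If $y=0$, only triangles in which each row arises by deleting one entry of the row below contribute. Hence $\alpha(\bk)=\prod_{i=1}^{n-1}(u^i+u^{i-1}v+\cdots+v^i)$.

If $w=0$, the operator is $\prod_jE_j^{1-j}$ times the symmetric operator $\prod_{i<j}(uE_iE_j+v)$. By Lemma \ref{lem:sym}, $\alpha(\bk)=y^{\binom n2}\Delta(\bk)/\prod_{i<j}(j-i)$.

If $u=0$ or $v=0$, the operator has the form $T_1T_2\cdots T_n$, where $T_i$ is an explicit Laurent polynomial in $E_i$ alone with at most $n$ terms. Then $N_n(\bk)=\det(T_ik_i^{j-1})$.
\end{proof}

\subsection{The antisymmetric part of the operator}

From now until the end of Section \ref{sec:red}, and in the Appendix, we assume $uvwy\neq0$. By homogeneity we may take $y=1$, so that $u+v+w=1$. Put
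\[
p(a,b)=ue^a+ve^{-b}+we^{a-b},\qquad
\rho(a,b)=\frac12\log\frac{p(a,b)}{p(b,a)}-\frac{1+w}2(a-b).
\]
Then $\rho$ is an antisymmetric power series with rational coefficients. Define
\begin{equation}\label{eq:F}
F_n(\bk)=\exp\Bigl(\sum_{i<j}\rho(\partial_i,\partial_j)\Bigr)\Delta(\bk).
\end{equation}
By Lemma \ref{lem:sym}, the symmetric part of $\log p$ does not affect $N_n$. The linear term removed from $\rho$ acts as a translation. Therefore
\begin{equation}\label{eq:NF}
N_n(\bk)=F_n\Bigl(\bk+\tfrac{1+w}2(n-1,n-3,\ldots,1-n)\Bigr).
\end{equation}

\begin{lemma}\label{lem:rho}
Up to terms of degree at least four,
\[
\rho(a,b)=h(b^2-a^2)+A(a^3-b^3)+B(ab^2-a^2b),
\qquad h=\frac{w(u-v)}4,\quad B=\frac{uvw}2,
\]
for some constant $A$. If $u=v$, then $\rho$ has only terms of odd degree and $A=-w(1-w^2)/24$. If $u=v=1$, the part of degree five is
\[
\tfrac1{24}\left(a^4b-14a^3b^2+14a^2b^3-ab^4\right).
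\]
\end{lemma}

\begin{proof}
We have $p(a,0)=v+(1-v)e^a$, and so
\[
\log p(a,0)=(1-v)a+\tfrac12v(1-v)a^2+\tfrac16v(1-v)(2v-1)a^3+\cdots.
\]
The series $\log p(0,b)$ is obtained by replacing $(v,a)$ with $(u,-b)$. Moreover $\partial_a\partial_b\log p=uve^{a-b}/p^2$, so the mixed terms of $\log p$ are
\[
uv\left(ab+\tfrac12(2v-1)a^2b+\tfrac12(1-2u)ab^2+\cdots\right).
\]
Antisymmetrizing gives $h$, $B$ and $A=\frac1{12}\left(u(1-u)(2u-1)+v(1-v)(2v-1)\right)$. If $u=v=(1-w)/2$, this is the stated value of $A$, and $p(-b,-a)=p(a,b)$ shows that $\rho$ is odd.

For $u=v=1$ we have $p=1+\nu e^{\tau}$, where $\nu=4\sinh\frac a2\sinh\frac b2$ and $\tau=\frac{a-b}2$. Up to terms of degree seven,
\[
\rho=\nu\sinh\tau-\tfrac12\nu^2\sinh2\tau
=ab\,\tau\left(1+\frac{a^2+b^2}{24}+\frac{\tau^2}6-ab\right).
\]
This gives the last assertion.
\end{proof}

Note that $B\ne0$ by our assumption on the weights.

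\subsection{Algebraic bottom rows}

We suppose that an oracle returns $\alpha(\bk)$ for strictly increasing sequences of positive integers written in unary. In a Construction, to \emph{compute} means to compute in polynomial time with this oracle. We work in a number field $K=\mathbb Q(\vartheta)\subset\mathbb C$ which will depend only on $u,v,y$. An element of $K$ is represented by its rational coordinates in the basis of powers of $\vartheta$, written in \emph{binary}.

\begin{construction}\label{con:eval}
\emph{Given $\bk\in K^n$, we compute $F_n(\bk)$.}

By (\ref{eq:NF}) it is enough to compute $N_n(\bk)$. For this construction only, scale $u,v,y$ to integers, so that $N_n$ has integer coefficients. The scaling multiplies $\alpha$ and $N_n$ by a known number.

First let $\bk\in\mathbb Z^n$. For a prime $q$, choose $k_i'\equiv k_i\pmod q$ with $2qi\le k_i'<2qi+q$. The sequence $(k_i'-i)_i$ is positive and strictly increasing, and its entries are less than $3qn$. By Proposition \ref{prop:operator}, one call to the oracle gives $N_n(\bk')$, and hence $N_n(\bk)$ modulo $q$. Expanding the operator gives the bound
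\[
|N_n(\bk)|\le\Bigl((|u|+|v|+|w|)\bigl(2\max_i|k_i|+2n\bigr)\Bigr)^{\binom n2}.
\]
Its logarithm is polynomial in the length of the input. So polynomially many primes, each of polynomial magnitude, determine $N_n(\bk)$ by the Chinese remainder theorem.

In general write $\bk=\mathbf g(\vartheta)/d$, where $d$ is an integer and $\mathbf g\in\mathbb Z[t]^n$ has entries of degree less than $[K:\mathbb Q]$. The polynomial $N_n(s\,\mathbf g(t))$ has degree $O(n^2)$ in $s$ and $t$. We interpolate it from its values on a grid of integers and substitute $(s,t)=(1/d,\vartheta)$. \qed
\end{construction}

\subsection{Alternating forms}

All forms below are alternating multilinear forms on $\mathbb C[z]$. For linear forms $\chi_i$ we use the convention
\[
(\chi_1\wedge\cdots\wedge\chi_n)(f_1,\ldots,f_n)=\det\bigl(\chi_i(f_j)\bigr),
\]
and such a product is called \emph{decomposable}. For a form $\omega$ of degree $n$ we put
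\[
\langle\omega\rangle=\omega(1,z,\ldots,z^{n-1}).
\]
Let $e_r^c$ be the linear form $f\mapsto f^{(r)}(c)$. We omit $c$ when it is clear. A power series $S=\sum_{\mathbf r}S_{\mathbf r}a_1^{r_1}\cdots a_n^{r_n}$ and a point $\mathbf c\in\mathbb C^n$ define the form
\[
[S]_{\mathbf c}=\sum_{\mathbf r}S_{\mathbf r}\,e_{r_1}^{c_1}\wedge\cdots\wedge e_{r_n}^{c_n}.
\]
Only finitely many terms are nonzero on given polynomials, and
\begin{equation}\label{eq:form}
[S]_{\mathbf c}(f_1,\ldots,f_n)=S(\partial_1,\ldots,\partial_n)\det\bigl(f_j(z_i)\bigr)\Big|_{\mathbf z=\mathbf c}.
\end{equation}
In particular $\langle[S]_{\mathbf c}\rangle=(S(\partial)\Delta)(\mathbf c)$. If $c_i=c_j$, then exchanging $a_i$ and $a_j$ in $S$ changes the sign of $[S]_{\mathbf c}$.

\section{Clusters}\label{sec:clusters}

For $\kappa\in\mathbb C^m$ consider the power series
\[
S_\kappa(a_1,\ldots,a_m)=\exp\Bigl(\sum_i\kappa_ia_i+\sum_{i<j}\rho(a_i,a_j)\Bigr).
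\]
For $\mathbf r=(r_1,\ldots,r_m)$ with $0\le r_1<\cdots<r_m$, let $U_{\mathbf r}(\kappa)$ be the coefficient of $a_1^{r_1}\cdots a_m^{r_m}$ in
\[
\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,S_\kappa(a_{\sigma(1)},\ldots,a_{\sigma(m)}).
\]
It is a polynomial in $\kappa$ with rational coefficients. When $m\ge2$, exactly four sequences have $|\mathbf r|=\sum_ir_i\le\binom m2+2$. We name their coefficients after the corresponding partitions:
\begin{align*}
U_\emptyset&=U_{0,\ldots,m-2,m-1},&U_{(1)}&=U_{0,\ldots,m-2,m},\\
U_{(2)}&=U_{0,\ldots,m-2,m+1},&U_{(1,1)}&=U_{0,\ldots,m-3,m-1,m}.
\end{align*}

\begin{definition}\label{def:cluster}
Let $m\ge2$. A point $\kappa\in\mathbb C^m$ is
\begin{itemize}
\item a \emph{linear cluster} if $U_\emptyset(\kappa)=0$, $\nabla U_\emptyset(\kappa)\ne0$ and $U_{(1)}(\kappa)\ne0$,
\item a \emph{quadratic cluster} if $U_\emptyset(\kappa)=U_{(1)}(\kappa)=0$ and $U_{(2)}(\kappa)U_{(1,1)}(\kappa)\neq0$.
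\end{itemize}
\end{definition}

The following proposition is proved in Section \ref{sec:exist}.

\begin{proposition}\label{prop:exist}
There is a linear cluster with at most three entries, and there is a quadratic cluster with at most four entries.
\end{proposition}

Both notions are defined by polynomial equations and inequations over $\mathbb Q$. By the Nullstellensatz, the clusters can therefore be chosen with algebraic coordinates. We fix a linear cluster $\kappa^L$ with $\ell$ entries, a quadratic cluster $\kappa^Q$ with $m$ entries, and a number field $K$ containing their coordinates. These data do not depend on the input. Put
\[
\lambda=U_{(2)}(\kappa^Q)\ne0,\qquad\mu=U_{(1,1)}(\kappa^Q)\ne0.
\]

\begin{definition}
An \emph{elementary form} is one of the forms
\begin{align*}
&e_0^c,\\
L_d^c&=e_0^c\wedge\cdots\wedge e_{\ell-2}^c\wedge(e_\ell^c+d\,e_{\ell-1}^c),\\
Q^c&=e_0^c\wedge\cdots\wedge e_{m-3}^c\wedge\left(\lambda\,e_{m-2}^c\wedge e_{m+1}^c+\mu\,e_{m-1}^c\wedge e_m^c\right),
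\end{align*}
where $c,d\in K$. Their degrees are $1$, $\ell$ and $m$.
\end{definition}

The first two are decomposable and the third is not.

\begin{construction}\label{con:wedge}
\emph{Given elementary forms $\omega_1,\ldots,\omega_t$, we compute $\langle\omega_1\wedge\cdots\wedge\omega_t\rangle$.}

Let $n$ be the sum of the degrees. Cut $\{1,\ldots,n\}$ into consecutive blocks whose sizes are the degrees of $\omega_1,\ldots,\omega_t$. Choose $\gamma\in K^\ell$ with $\nabla U_\emptyset(\kappa^L)\cdot\gamma=U_{(1)}(\kappa^L)$. We define $\mathbf c$ and $\kappa(\varepsilon)$ block by block. On the block of a form located at $c$, all coordinates of $\mathbf c$ are equal to $c$, and the part of $\kappa(\varepsilon)$ is
\[
0\ \text{ for }e_0^c,\qquad\kappa^L+\varepsilon d\gamma\ \text{ for }L_d^c,\qquad\kappa^Q\ \text{ for }Q^c.
\]
The function
\[
\Phi(\varepsilon)=\varepsilon^{\binom n2}F_n\bigl(\mathbf c/\varepsilon+\kappa(\varepsilon)\bigr)
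\]
is a polynomial in $\varepsilon$ of degree at most $n(n-1)$. We compute it by Construction \ref{con:eval} and interpolation. We claim that one of its coefficients is the required number, up to a known nonzero factor.

Since $\Delta$ is homogeneous of degree $\binom n2$, equations (\ref{eq:F}) and (\ref{eq:form}) give
\[
\Phi(\varepsilon)=\bigl\langle[S_{\kappa(\varepsilon)}(\varepsilon a_1,\ldots,\varepsilon a_n)]_{\mathbf c}\bigr\rangle.
\]
The series here is a product of one factor for each block and the factor
\[
I=\exp\sum\rho(\varepsilon a_i,\varepsilon a_j),
\]
where the sum runs over pairs $i<j$ in different blocks. Because the blocks are consecutive, $I$ is symmetric in the variables of each block. Also $I=1+O(\varepsilon)$.

By the symmetry of $I$, we may sort the exponents of each monomial in the factor of a block, at the cost of the sign of the sorting permutation. Monomials with a repeated exponent contribute nothing. So the factor of a block with parameter $\kappa$ may be replaced by
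\[
\sum_{r_1<r_2<\cdots}U_{\mathbf r}(\kappa)\,\varepsilon^{|\mathbf r|}\,a^{\mathbf r}.
\]
We read off its lowest term in $\varepsilon$ as a form.
\begin{itemize}
\item For a block of size one, it is $e_0^c$.
\item For $L_d^c$ we have $U_\emptyset(\kappa^L+\varepsilon d\gamma)=\varepsilon d\,U_{(1)}(\kappa^L)+O(\varepsilon^2)$. The lowest term is $\varepsilon^{\binom\ell2+1}U_{(1)}(\kappa^L)L_d^c$.
\item For $Q^c$ the coefficients $U_\emptyset$ and $U_{(1)}$ vanish. The lowest term is $\varepsilon^{\binom m2+2}Q^c$.
\end{itemize}
Suppose that $t_L$ of the forms are of the second kind and $t_Q$ are of the third. Since $I=1+O(\varepsilon)$, the coefficient of $\varepsilon^{t_L(\binom\ell2+1)+t_Q(\binom m2+2)}$ in $\Phi$ is
\[
U_{(1)}(\kappa^L)^{t_L}\,\langle\omega_1\wedge\cdots\wedge\omega_t\rangle.
\]
This proves the claim. \qed
\end{construction}

\section{About the existence of clusters}\label{sec:exist}

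We prove Proposition \ref{prop:exist}. The table shows the number of entries that we use in each case. Recall that $y=1$, so the middle line is the unweighted count.
\[
\begin{array}{lcc}\hline
&\text{linear cluster}&\text{quadratic cluster}\\\hline
u=v\ne1&3&2\\
u=v=1&3&3\\
u\ne v&2&4\\\hline
\end{array}
\]

\subsection{Two entries}

For $\kappa=(-\delta/2,\delta/2)$, the antisymmetrization of $S_\kappa$ is
\[
2\sinh\left(\tfrac\delta2(a_2-a_1)+\rho(a_1,a_2)\right).
\]
By Lemma \ref{lem:rho},
\begin{equation}\label{eq:two}
U_{01}=\delta,\qquad U_{02}=2h,\qquad\text{and at }\delta=0:\quad U_{03}=-2A,\quad U_{12}=2B.
\end{equation}
If $u\ne v$, then $h\ne0$, so $(0,0)$ is a linear cluster.

If $u=v$, then $h=0$ and $w=1-2u\notin\{0,1\}$. Hence $A\ne0$ unless $w=-1$. So $(0,0)$ is a quadratic cluster when $u=v\ne1$.

\subsection{Three entries}

Let $u=v$ and $\kappa_1+\kappa_2+\kappa_3=0$. Write $\kappa\cdot a=\sum_i\kappa_ia_i$, and let $R_d$ be the part of degree $d$ of $\sum_{i<j}\rho(a_i,a_j)$. Since $\rho$ is odd, the parts of $S_\kappa$ of degrees three, four and five are
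\[
\frac{(\kappa\cdot a)^3}{6}+R_3,\qquad
\frac{(\kappa\cdot a)^4}{24}+(\kappa\cdot a)R_3,\qquad
\frac{(\kappa\cdot a)^5}{120}+\frac{(\kappa\cdot a)^2}2R_3+R_5.
\]
Here $R_3=2A(a_1^3-a_3^3)+B\,T_{12}$, where
\[
T_{rs}=\sum_{i<j}(a_i^ra_j^s-a_i^sa_j^r).
\]
A monomial with distinct exponents contributes to $U_{\mathbf r}$ with the sign of the permutation that sorts them. This gives the following rules.
\begin{itemize}
\item The powers of $\kappa\cdot a$ contribute $\det(\kappa_i^{r_j}/r_j!)$ to $U_{\mathbf r}$.
\item For $0<r<s$, the polynomial $T_{rs}$ contributes $2$ to $U_{0rs}$.
\item The polynomials $(\kappa\cdot a)(a_1^3-a_3^3)$ and $(\kappa\cdot a)T_{12}$ contribute $\kappa_1-2\kappa_2+\kappa_3=-3\kappa_2$ and $2\kappa_2$ to $U_{013}$.
\end{itemize}
The determinant for $\mathbf r=(0,1,3)$ is a multiple of $\kappa_1+\kappa_2+\kappa_3$, so it vanishes. We obtain
\begin{equation}\label{eq:three}
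U_{012}=\tfrac12\Delta(\kappa)+2B,\qquad U_{013}=(2B-6A)\kappa_2=\tfrac12w(1-w)\kappa_2.
\end{equation}
On the line $\kappa=t(-3,1,2)$ we have $U_{012}=10t^3+2B$. Its zeros are simple and nonzero, and $U_{013}\ne0$ at each of them. This gives a linear cluster whenever $u=v$.

Now let $u=v=1$, so that $A=0$, $B=-\frac12$ and $R_5=(14T_{23}-T_{14})/24$. Take $\kappa=(-\delta,0,\delta)$. By (\ref{eq:three}),
\[
U_{012}=\delta^3-1,\qquad U_{013}=0.
\]
In degree five, $a_1^2T_{12}$ and $a_3^2T_{12}$ contribute nothing. The polynomial $a_1a_3T_{12}$ contributes $0$ to $U_{014}$ and $-2$ to $U_{023}$. Listing the three summands of degree five in order, we find
\[
U_{014}=\frac{\delta^5}{12}+0-\frac1{12},\qquad
U_{023}=-\frac{\delta^5}6-\delta^2+\frac76.
\]
For $\delta=e^{2\pi i/3}$ this becomes
\[
U_{012}=U_{013}=0,\qquad U_{014}=\frac{\delta^2-1}{12}\ne0,\qquad U_{023}=\frac{7(1-\delta^2)}6\ne0.
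\]
Hence $(-\delta,0,\delta)$ is a quadratic cluster.

\begin{remark}
The real root $\delta=1$ is of no use, since all four coefficients vanish there. It corresponds to three equal entries in a row of a triangle. This is why we leave the real line.
\end{remark}

\subsection{Four entries}

It remains to find a quadratic cluster when $u\ne v$. We obtain one by placing two perturbed linear clusters at a large distance from each other. The calculation is longer and is not needed for Theorem \ref{thm:main}, so we give it in Appendix \ref{app}. With it, Proposition \ref{prop:exist} is proved.

\section{A reduction from the permanent}\label{sec:red}

Fix an integer $G\ge1$ and put
\[
M=(m+2)G,\qquad D=3G(M+m+2).
\]
Consider the product of elementary forms
\[
\Theta=Q^1\wedge Q^2\wedge\cdots\wedge Q^G\wedge e_0^{G+1}\wedge\cdots\wedge e_0^{3G},
\]
which has degree $M$. For polynomials $P$ and $g$, define
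\[
(I_Pg)(z)=P(z)^{\ell-1}\int_0^zP(t)g(t)\,dt,\qquad
J(P)=\Theta(I_P1,I_Pz,\ldots,I_Pz^{M-1}).
\]
Then $J(P)$ is a homogeneous polynomial of degree $\ell M$ in the coefficients of $P$. We show that the oracle computes $J$, and then that a suitable $P$ turns $J(P)$ into a permanent. Running times are polynomial in $G$ and in the length of the remaining input.

\subsection{Computing $J$}

\begin{construction}\label{con:splitP}
\emph{Given distinct nonzero $b_1,\ldots,b_D\in K$, we compute $J(P)$ for $P=\prod_{i=1}^D(z-b_i)$.}

The polynomial $H=P^{\ell-1}$ vanishes to order exactly $\ell-1$ at each $b_i$. Put
\[
d_i=-\frac{H^{(\ell)}(b_i)}{H^{(\ell-1)}(b_i)},\qquad
\Lambda=e_0^0\wedge L_{d_1}^{b_1}\wedge\cdots\wedge L_{d_D}^{b_D}.
\]
The form $\Lambda$ is a product of $\ell D+1$ linear forms. We determine their common kernel.

The factors $e_0^{b_i},\ldots,e_{\ell-2}^{b_i}$, for all $i$, vanish on $f$ exactly when $f=H\varphi$ for a polynomial $\varphi$. For such $f$, Leibniz's rule gives
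\[
(e_\ell^{b_i}+d_ie_{\ell-1}^{b_i})(f)=\ell H^{(\ell-1)}(b_i)\,\varphi'(b_i).
\]
Also $H(0)\ne0$. The remaining conditions therefore say that $P$ divides $\varphi'$ and that $\varphi(0)=0$. So the common kernel is $\{I_Pg\mid g\in\mathbb C[z]\}$.

The polynomial $I_Pz^j$ has degree $\ell D+1+j$ and leading coefficient $1/(D+j+1)$. In particular the kernel contains no nonzero polynomial of degree at most $\ell D$, and so $\langle\Lambda\rangle\ne0$. Now evaluate $\Lambda\wedge\Theta$ on
\[
1,z,\ldots,z^{\ell D},\ I_P1,\ldots,I_Pz^{M-1}.
\]
This list is triangular with respect to the monomials, and the factors of $\Lambda$ vanish on its last $M$ members. Hence
\[
\langle\Lambda\wedge\Theta\rangle\prod_{j=0}^{M-1}\frac1{D+j+1}=\langle\Lambda\rangle\,J(P).
\]
Construction \ref{con:wedge} computes both $\langle\Lambda\wedge\Theta\rangle$ and $\langle\Lambda\rangle$, and thus $J(P)$. \qed
\end{construction}

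The polynomial that we shall need does not split over $K$ in general. The next construction removes this obstacle.

\begin{construction}\label{con:anyP}
\emph{Given any $P\in K[z]$ of degree less than $D$, we compute $J(P)$.}

Let $P_0=\prod_{i=1}^D(z-i)$ and $P_i=P_0/(z-i)$. The monic polynomial $P_0+sP$ has $D$ roots in $K[[s]]$, with constant terms $1,\ldots,D$. Let $b_i(s)$ be the $i$-th root, truncated after $s^{\ell M}$. By Lagrange inversion,
\[
b_i(s)=i+\sum_{j=1}^{\ell M}\frac{s^j}j\,[t^{j-1}]\left(-\frac{P(i+t)}{P_i(i+t)}\right)^j,
\]
so these polynomials are found in polynomial time. Put
\[
\Psi(s)=J\Bigl(\prod_{i=1}^D\bigl(z-b_i(s)\bigr)\Bigr).
\]
This is a polynomial of degree at most $D(\ell M)^2$, and
\[
\Psi(s)\equiv J(P_0+sP)\pmod{s^{\ell M+1}}.
\]
Since $J$ is homogeneous of degree $\ell M$, the coefficient of $s^{\ell M}$ in $\Psi$ is $J(P)$.

The polynomials $b_i(s)$ and $b_i(s)-b_j(s)$, for $i\ne j$, have nonzero constant terms. So for all but at most $D^2\ell M$ integers $s$, the numbers $b_1(s),\ldots,b_D(s)$ are distinct and nonzero. At those integers Construction \ref{con:splitP} computes $\Psi(s)$. We recover $\Psi$ by interpolation. \qed
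\end{construction}

\subsection{Prescribing the value of $J$}

For an element $x$ of the top exterior power of $K^{2G}$, let $\det x$ be its coefficient with respect to the standard basis.

\begin{construction}\label{con:chooseP}
\emph{Given vectors $X_j,X_j',Y_j,Y_j'\in K^{2G}$ for $1\le j\le G$, we compute, without the oracle, a polynomial $P\in K[z]$ of degree less than $D$ and a number $C\ne0$ such that}
\begin{equation}\label{eq:mixed}
J(P)=C\cdot\det\bigwedge_{j=1}^G\left(\mu\,X_j\wedge X_j'+\lambda\,Y_j\wedge Y_j'\right).
\end{equation}

Let $V$ be the space of polynomials of degree less than $M$. For $1\le j\le G$, define linear forms on $V$ by
\[
\theta_{j,0}(g)=g^{(m+1)}(j),\qquad\theta_{j,r}(g)=g^{(r-1)}(j)\quad(1\le r\le m+1).
\]
By Hermite interpolation these $M$ forms are a basis of $V^*$. For $1\le i\le2G$, put
\[
\chi_i=\sum_{j=1}^G\left(X_{j,i}\,\theta_{j,m-2}+X_{j,i}'\,\theta_{j,m+1}+Y_{j,i}\,\theta_{j,m-1}+Y_{j,i}'\,\theta_{j,m}\right),
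\]
where $X_{j,i}$ denotes the $i$-th coordinate of $X_j$. We require the following of $P$:
\begin{enumerate}
\item $P-1$ vanishes to order at least $m+2$ at each of $1,2,\ldots,3G$,
\item $\int_0^jPg=\theta_{j,0}(g)$ for $1\le j\le G$ and $g\in V$,
\item $\int_0^{G+i}Pg=\chi_i(g)$ for $1\le i\le2G$ and $g\in V$.
\end{enumerate}

To satisfy them, write $P=R^{(M)}$, where $R$ vanishes to order $M$ at $0$. Taylor's formula gives
\[
\int_0^jP(t)\frac{(j-t)^r}{r!}\,dt=R^{(M-1-r)}(j)\qquad(0\le r<M).
\]
The polynomials $(j-t)^r$ with $r<M$ are a basis of $V$. So conditions 2 and 3 prescribe the derivatives of $R$ of orders $0,\ldots,M-1$ at the points $1,\ldots,3G$. Condition 1 prescribes the next $m+2$ derivatives at the same points. This is a Hermite interpolation problem with $M+D$ conditions. It has a solution $R$ of degree less than $M+D$, which linear algebra finds in polynomial time.

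By condition 1, the derivatives of $I_Pg$ of order at most $m+1$ at these points are those of $\int_0^zPg$. By the same condition, $Pg$ and $g$ have the same derivatives there up to that order. Hence, for $g\in V$,
\[
e_r^j(I_Pg)=\theta_{j,r}(g)\quad(1\le j\le G,\ 0\le r\le m+1),\qquad
e_0^{G+i}(I_Pg)=\chi_i(g).
\]
Writing $\tau_j=\theta_{j,0}\wedge\cdots\wedge\theta_{j,m-3}$, we obtain
\[
J(P)=\Bigl\langle\bigwedge_{j=1}^G\Bigl(\tau_j\wedge\left(\lambda\,\theta_{j,m-2}\wedge\theta_{j,m+1}+\mu\,\theta_{j,m-1}\wedge\theta_{j,m}\right)\Bigr)\wedge\chi_1\wedge\cdots\wedge\chi_{2G}\Bigr\rangle.
\]

Expand the product over $j$. If the term with $\mu$ is chosen for $j$, then $\chi_1\wedge\cdots\wedge\chi_{2G}$ has to supply $\theta_{j,m-2}\wedge\theta_{j,m+1}$. This selects the columns $X_j,X_j'$ from the coefficient matrix of the $\chi_i$. If the term with $\lambda$ is chosen, the columns $Y_j,Y_j'$ are selected. Only forms of degree two have to be moved past each other, so no signs occur. This proves (\ref{eq:mixed}) with
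\[
C=\Bigl\langle\bigwedge_{j=1}^G\left(\tau_j\wedge\theta_{j,m-2}\wedge\theta_{j,m+1}\wedge\theta_{j,m-1}\wedge\theta_{j,m}\right)\Bigr\rangle.
\]
This number is a determinant of size $M$, and it is nonzero because the $\theta_{j,r}$ are a basis. \qed
\end{construction}

\subsection{Proof of the main theorems}

\begin{lemma}\label{lem:per}
Let $W=(W_{pq})$ be an $N\times N$ matrix. Consider a space of dimension $2N^2$ with basis $\xi_p,\xi_p'$ for $1\le p\le N$ and $\zeta_{pq},\zeta_{pq}'$ for $1\le p<N$, $1\le q\le N$. Put $\zeta_{Nq}=\sum_{p<N}\zeta_{pq}$ and $\zeta_{Nq}'=\sum_{p<N}\zeta_{pq}'$. Then
\[
\bigwedge_{p,q=1}^N\left(W_{pq}\,\xi_p\wedge\xi_p'+\zeta_{pq}\wedge\zeta_{pq}'\right)
=\per(W)\bigwedge_{p}(\xi_p\wedge\xi_p')\wedge\bigwedge_{p<N,\ q}(\zeta_{pq}\wedge\zeta_{pq}').
\]
\end{lemma}

\begin{proof}
All factors have degree two, so they commute. In a nonzero term of the expansion, the first summand is chosen at most once in each row $p$. The second summand is chosen at most $N-1$ times in each column $q$, so the first is chosen at least once in each column. Thus the positions where the first summand is chosen form a permutation.

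Any $N-1$ of the vectors $\zeta_{1q},\ldots,\zeta_{Nq}$ have determinant $\pm1$ with respect to the first $N-1$. The primed vectors give the same sign. Hence each permutation contributes the product of its entries with sign $+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}(2) and Theorem \ref{thm:main}]
Let $W$ be an $N\times N$ matrix with entries in $\{0,1\}$. Take $G=N^2$, index $j$ by pairs $(p,q)$, and identify $K^{2G}$ with the space of Lemma \ref{lem:per}. Apply Construction \ref{con:chooseP} to
\[
X_{pq}=\mu^{-1}W_{pq}\,\xi_p,\qquad X_{pq}'=\xi_p',\qquad
Y_{pq}=\lambda^{-1}\zeta_{pq},\qquad Y_{pq}'=\zeta_{pq}'.
\]
By the lemma, it produces $P$ and $C\ne0$ with $J(P)=C\per(W)$. Construction \ref{con:anyP} computes $J(P)$. So the oracle computes the permanent in polynomial time, and this problem is $\SP$-hard \cite{Val1}.

For $u=v=y=1$ we have $w=-1$, so hardness holds for $\#\MT(\bk)$. That function belongs to $\SP$, because a triangle has polynomial length and its conditions can be checked in polynomial time.
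\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Alternating sign matrices and colourings}

\begin{corollary}
The following problems are $\SP$-complete under Turing reductions.
\begin{enumerate}
\item Given the first $r$ rows of an ASM, count the ASMs that begin with these rows.
\item Given colours for the boundary vertices of a rectangular grid graph, count the proper $3$-colourings that extend them.
\end{enumerate}
\end{corollary}

\begin{proof}
Both problems are in $\SP$. Let $1\le k_1<\cdots<k_n=L$. Taking partial column sums identifies $\MT(\bk)$ with the $n\times L$ matrices $(m_{ij})$ with the following properties. All partial row sums from the left and partial column sums from the top lie in $\{0,1\}$. Each row has sum $1$, and the columns with sum $1$ are $k_1,\ldots,k_n$.

For the first problem, prescribe as the first $L-n$ rows of an $L\times L$ ASM the unit vectors of the columns other than $k_1,\ldots,k_n$. The completions, read from the bottom, are the matrices just described.

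For the second, colour the vertex $(i,j)$, where $0\le i\le n$ and $0\le j\le L$, by $i+j-2\sum_{i'\le i,\,j'\le j}m_{i'j'}$ modulo $3$. This is the usual bijection with proper $3$-colourings (see \cite{Propp}), and the boundary colours depend only on $\bk$.
\end{proof}

\subsection{Sijections and formulas}

A sijection between two signed sets shows that they have the same signed size. The sijections of \cite{FK1,Inoue} go from $\MT(\bk)$ to a signed union of $3^{\binom n2}$ sets of Gelfand--Tsetlin patterns. The next corollary says that this target cannot be made tractable, however complicated the sijection itself is allowed to be.

\begin{corollary}
Assume $\FP\ne\SP$. Then no polynomial-time algorithm produces, for every $\bk$ written in unary, an object of one of the following kinds:
\begin{enumerate}
\item a list of signs and bottom rows such that the signed union of the corresponding sets of Gelfand--Tsetlin patterns is in sijection with $\MT(\bk)$,
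\item an acyclic directed graph with sources and sinks whose families of non-intersecting paths, signed by their permutations, are in sijection with $\MT(\bk)$,
\item a planar graph whose perfect matchings are in bijection with $\MT(\bk)$,
\item a rational matrix whose determinant or Pfaffian is $\#\MT(\bk)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\#\MT(\bk)$ could be computed in polynomial time. One uses, respectively, the product formula for Gelfand--Tsetlin patterns, the Lindstr\"om--Gessel--Viennot lemma, Kasteleyn's theorem and Gaussian elimination.
\end{proof}

There is also a purely algebraic version.

\begin{corollary}
Let $u,v,y$ be rational with $uvwy\ne0$. If the polynomials $N_n$ have arithmetic circuits of polynomial size over $\mathbb C$, then so does the permanent.
\end{corollary}

\begin{proof}
Run the reduction with the entries of $W$ as indeterminates, and replace Construction \ref{con:eval} by circuits for $N_n$. In Construction \ref{con:anyP}, choose the interpolation points that are admissible for $W=0$. The result is a circuit with divisions, of polynomial size, and none of its denominators vanishes at $W=0$. It computes $\per(W)$, and the divisions can be removed by Strassen's theorem \cite{Str}.
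\end{proof}

\subsection{The stochastic six-vertex model}

In the stochastic six-vertex model with step initial condition \cite{BCG}, one up-right path enters each row of the positive quadrant from the left. A path that arrives alone at a vertex continues straight with probability $b_1$ if it is moving up, and with probability $b_2$ if it is moving right. Otherwise it turns. When two paths arrive at a vertex, both outgoing edges are occupied.

\begin{corollary}
Fix rational $b_1,b_2\in(0,1)$. Given $\bk$ in unary, it is $\SP$-hard to compute the probability that the paths leave row $n$ through the columns $k_1,\ldots,k_n$.
\end{corollary}

\begin{proof}
The columns through which the paths leave rows $1,\ldots,n$ form a monotone triangle. Let $\sigma_i$ be the sum of its $i$-th row, with $\sigma_0=0$. Suppose that its row $i-1$ has $r$ entries of weight $u$ and $s$ entries of weight $y$. Then, among the vertices of lattice row $i$ that are visited by a single path, there are
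\begin{itemize}
\item $r$ where it continues upwards and $s$ where it turns right,
\item $s+1$ where it turns up and $\sigma_i-\sigma_{i-1}-i+r$ where it continues to the right.
\end{itemize}
So the probability equals
\[
b_2^{\,\sum_ik_i-\binom{n+1}2}(1-b_2)^n\,\alpha\bigl(\bk;\,b_1b_2,\,1,\,(1-b_1)(1-b_2)\bigr).
\]
For these weights $w=-b_1-b_2\ne0$, and Theorem \ref{thm:dich} applies.
\end{proof}

\section{Conclusions}

We have determined the complexity of the polynomial that underlies the sijective approach to alternating sign matrices. The results are these.
\begin{itemize}
\item Counting monotone triangles with a prescribed bottom row is $\SP$-complete, even for unary input.
\item With rational weights on inversions and on entries $-1$, the problem is $\SP$-hard except at the free-fermion weights and when a weight vanishes.
\item Unless $\FP=\SP$, the relation between ASMs and non-intersecting paths has no efficiently constructible extension to arbitrary bottom rows.
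\end{itemize}

We have not constructed a bijection between ASMs and DPPs, and our theorems do not rule out an efficient one. They do restrict how it can work. It cannot be a special case of a correspondence with path families that is valid for all bottom rows, and it cannot rely on counting the completions of arbitrary partial ASMs.

Two questions remain open here. Our reduction uses sparse bottom rows with no visible pattern, and it would be interesting to know which structured families, such as arithmetic progressions with a fixed difference, are tractable. Also, Section \ref{sec:red} uses only the ability to evaluate a polynomial of the form (\ref{eq:F}) and the existence of two clusters. One may therefore ask which other sums over permutations arising from the Bethe ansatz can be treated in the same way.

\appendix

\section{The details of Proposition \ref{prop:exist} for $u\ne v$}\label{app}

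We assume $h\ne0$ and find a quadratic cluster with four entries.

\subsection{The candidates}

Let $\mathbf c=(-1,-1,1,1)$. For $\eta\ne0$ and complex numbers $d_-,d_+$, put
\[
\kappa=\mathbf c/\eta+\left(-\tfrac{\delta_-}2,\tfrac{\delta_-}2,-\tfrac{\delta_+}2,\tfrac{\delta_+}2\right),\qquad\delta_\pm=2h\eta d_\pm.
\]
By (\ref{eq:form}), $U_{\mathbf r}(\kappa)$ is the value at $\kappa$ of $\exp(\sum_{i<j}\rho(\partial_i,\partial_j))\det(z_i^{r_j}/r_j!)$. Rescaling as in Construction \ref{con:wedge}, we get
\[
\eta^{|\mathbf r|}\,r_1!\cdots r_4!\;U_{\mathbf r}(\kappa)=(2h\eta^2)^2\,\Xi_{\mathbf r},\qquad
\Xi_{\mathbf r}=\Xi(z^{r_1},\ldots,z^{r_4}),\qquad
\Xi=I\cdot(\psi_-\wedge\psi_+).
\]
The notation is as follows. The form $\psi_\pm=\sum_{i<j}\psi_{ij}\,e_i\wedge e_j$ is located at $\pm1$, and
\[
\psi_{ij}=\eta^{i+j-2}\,U_{ij}(-\delta/2,\delta/2)/(2h),\qquad\delta=2h\eta d,\quad d=d_\pm.
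\]
By (\ref{eq:two}), $\psi_{01}=d$ and $\psi_{02}=1$. Each $\psi_{ij}$ is $\eta^{i+j-2}$ times a polynomial in $\eta d$, and these polynomials are the same for both signs. The series
\[
I=\exp\sum_{i\le2<j}\rho(\eta a_i,\eta a_j)
\]
is symmetric in $a_1,a_2$ and in $a_3,a_4$. It acts on forms by multiplying their defining series.

Each $\Xi_{\mathbf r}$ is a polynomial in $\eta,d_-,d_+$. We need a point with $\eta\ne0$ at which
\[
\Xi_{0123}=\Xi_{0124}=0,\qquad\Xi_{0125}\,\Xi_{0134}\ne0.
\]

\subsection{Solving the two equations}

At $\eta=0$ we have $I=1$ and $\psi_\pm=e_0\wedge(e_2+d_\pm e_1)$. Put $d_+=-3+x$ and $d_-=3-x'$. Then
\[
\psi_+(z^i,z^j)=(j-i)(i+j-4+x),\qquad
\psi_-(z^i,z^j)=(-1)^{i+j}(j-i)(i+j-4+x').
\]
Laplace expansion gives, still at $\eta=0$,
\[
\Xi_{0123}=16(x+x'-xx'),\qquad\Xi_{0124}=32(x-x').
\]
At $\eta=x=x'=0$ it also gives
\begin{equation}\label{eq:base}
\Xi_{0125}=128,\qquad\Xi_{0135}=\Xi_{0145}=0.
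\end{equation}
By the implicit function theorem, there are analytic functions $d_\pm(\eta)=\mp3+O(\eta)$ along which $\Xi_{0123}=\Xi_{0124}=0$. We use these values from now on. For small $\eta$ we have $\Xi_{0125}\ne0$. It remains to show that $\Xi_{0134}$ does not vanish identically in $\eta$.

\subsection{Comparison with a decomposable form}

Set $\psi_{ji}=-\psi_{ij}$ and $\psi_{ii}=0$. The decomposable form
\[
\widehat\psi=\Bigl(\sum_j\psi_{0j}e_j\Bigr)\wedge\Bigl(\sum_j\psi_{2j}e_j\Bigr)
\]
has coefficients $\psi_{0i}\psi_{2j}-\psi_{0j}\psi_{2i}$. These agree with $\psi_{ij}$ when $i$ or $j$ lies in $\{0,2\}$. They are again $\eta^{i+j-2}$ times polynomials in $\eta d$. Hence there are constants $\pi_0,\pi_1,\pi_2$, the same for both signs, with
\begin{equation}\label{eq:err1}
\psi_\pm=\widehat\psi_\pm+(\pi_0\eta^2+\pi_1d_\pm\eta^3)\,e_1\wedge e_3+\pi_2\eta^3\,e_1\wedge e_4+O(\eta^4).
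\end{equation}

Next put $p_k^-=a_1^k+a_2^k$ and $p_k^+=a_3^k+a_4^k$. By Lemma \ref{lem:rho},
\begin{equation}\label{eq:err2}
I=I_0\cdot\left(1+B\eta^3(p_1^-p_2^+-p_2^-p_1^+)+O(\eta^4)\right),
\end{equation}
where
\[
I_0=\prod_{i\le2}e^{2\rho(\eta a_i,0)}\prod_{j\ge3}e^{2\rho(0,\eta a_j)}=1+O(\eta).
\]
Multiplication by a series of the shape $f(a_1)f(a_2)$ is a linear substitution in the $e_i$. So the form $\widehat\Xi=I_0\cdot(\widehat\psi_-\wedge\widehat\psi_+)$ is decomposable, and it satisfies the Pl\"ucker relation
\[
\widehat\Xi_{0123}\widehat\Xi_{0145}-\widehat\Xi_{0124}\widehat\Xi_{0135}+\widehat\Xi_{0125}\widehat\Xi_{0134}=0.
\]

Let $k=2$ if $\pi_0\ne0$, and let $k=3$ otherwise. By (\ref{eq:err1}) and (\ref{eq:err2}),
\[
\Xi=\widehat\Xi+\eta^k\,\Omega+O(\eta^{k+1})
\]
for a form $\Omega$ that does not depend on $\eta$. Thus $\widehat\Xi_{0123}$ and $\widehat\Xi_{0124}$ are $O(\eta^k)$. By (\ref{eq:base}) and the Pl\"ucker relation, $\widehat\Xi_{0134}=O(\eta^{k+1})$. Therefore
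\[
\Xi_{0134}=\eta^k\,\Omega(\mathbf t)+O(\eta^{k+1}),\qquad\mathbf t=(1,z,z^3,z^4),
\]
and it suffices to prove that $\Omega(\mathbf t)\ne0$.

\subsection{The leading error term}

For a form $\omega$, let $\overline\omega$ be its composition with the reflection $f(z)\mapsto f(-z)$. Then $\overline{e_r^1}=(-1)^re_r^{-1}$, and $\overline\omega(\mathbf t)=\omega(\mathbf t)$ for every form of degree four.

Let $\phi=e_0\wedge(e_2-3e_1)$, located at $1$. The values of $\psi_+$ and $\psi_-$ at $\eta=0$ are $\phi$ and $\overline\phi$. The power sum $p_k$ acts by $e_i\wedge e_j\mapsto e_{i+k}\wedge e_j+e_i\wedge e_{j+k}$, and so
\[
p_1\phi=e_1\wedge e_2+e_0\wedge(e_3-3e_2),\qquad
p_2\phi=3e_1\wedge e_2+e_0\wedge(e_4-3e_3).
\]
The table lists the values on $(z^i,z^j)$ of the forms at $1$ that we need. Reflection multiplies the column $ij$ by $(-1)^{i+j}$.
\[
\begin{array}{c|rrrrrr}
ij&01&03&04&13&14&34\\\hline
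\phi&-3&-3&0&0&3&3\\
e_1\wedge e_3&0&0&0&6&24&48\\
p_1\phi&0&-12&-12&-6&0&12\\
p_2\phi&0&-18&-48&0&-12&6
\end{array}
\]
Laplace expansion gives
\[
\left(\overline\phi\wedge e_1^1\wedge e_3^1\right)(\mathbf t)=72,\qquad
\left(\overline{p_2\phi}\wedge p_1\phi\right)(\mathbf t)=432.
\]

Suppose that $\pi_0\ne0$. The two terms with $\pi_0$ in (\ref{eq:err1}) give reflected forms, so they contribute equally. Hence $\Omega(\mathbf t)=144\pi_0\ne0$.

Suppose that $\pi_0=0$. The terms with $\pi_1$ contribute $72\pi_1(d_+(0)+d_-(0))=0$. The two terms with $\pi_2$ cancel, because reflection sends $e_1^1\wedge e_4^1$ to $-e_1^{-1}\wedge e_4^{-1}$. Only (\ref{eq:err2}) is left. Since $p_1\overline\phi=-\overline{p_1\phi}$ and $p_2\overline\phi=\overline{p_2\phi}$, it gives
\[
\Omega(\mathbf t)=-B\left(\overline{p_1\phi}\wedge p_2\phi+\overline{p_2\phi}\wedge p_1\phi\right)(\mathbf t)=-864B\ne0.
\]
In both cases $\kappa$ is a quadratic cluster for all sufficiently small $\eta\ne0$. \qed

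\begin{thebibliography}{99}
\bibitem{BFZ} Behrend, R. E., Di Francesco, P. \& Zinn-Justin, P. (2012). On the weighted enumeration of alternating sign matrices and descending plane partitions. J. Combin. Theory Ser. A, 119, 331--363.
\bibitem{BJ} Bl\"aser, M. \& Jindal, G. (2019). On the complexity of symmetric polynomials. In 10th Innovations in Theoretical Computer Science Conference, LIPIcs 124.
\bibitem{BCG} Borodin, A., Corwin, I. \& Gorin, V. (2016). Stochastic six-vertex model. Duke Math. J., 165, 563--624.
\bibitem{CFS} Cai, J.-Y., Fu, Z. \& Shao, S. (2021). New planar P-time computable six-vertex models and a complete complexity classification. In Proceedings of the ACM--SIAM Symposium on Discrete Algorithms.
\bibitem{Fis06} Fischer, I. (2006). The number of monotone triangles with prescribed bottom row. Adv. in Appl. Math., 37, 249--267.
\bibitem{Fis18} Fischer, I. (2018). Constant term formulas for refined enumerations of Gog and Magog trapezoids. J. Combin. Theory Ser. A, 158, 560--604. Theorem number as in arXiv:1804.07054.
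\bibitem{FK1} Fischer, I. \& Konvalinka, M. (2020). A bijective proof of the ASM theorem, Part I: the operator formula. Electron. J. Combin., 27(3), P3.35.
\bibitem{FK2} Fischer, I. \& Konvalinka, M. (2022). A bijective proof of the ASM theorem, Part II: ASM enumeration and ASM--DPP relation. Int. Math. Res. Not., 2022(10), 7203--7230.
\bibitem{AF} Fischer, I. \& Schreier-Aigner, F. (2023). The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics. Adv. Math., 413, 108831.
\bibitem{Gur} Gurvits, L. (2005). On the complexity of mixed discriminants and related problems. In Mathematical Foundations of Computer Science, LNCS 3618, 447--458.
\bibitem{Inoue} Inoue, T. (2023). New bijective proofs pertaining to alternating sign matrices. arXiv:2306.00413.
\bibitem{Kup} Kuperberg, G. (1996). Another proof of the alternating-sign matrix conjecture. Int. Math. Res. Not., 1996(3), 139--150.
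\bibitem{Li} Li, Y. (2026). The Colomo--Pronko conjecture for frozen-corner alternating sign matrices. arXiv:2609.14351.
\bibitem{Liao} Liao, Y. (2026). The Airy line ensemble at the edge of uniform alternating sign matrices. arXiv:2609.20603.
\bibitem{LRS} Luby, M., Randall, D. \& Sinclair, A. (2001). Markov chain algorithms for planar lattice structures. SIAM J. Comput., 31, 167--192.
\bibitem{MRR} Mills, W. H., Robbins, D. P. \& Rumsey, H. (1983). Alternating sign matrices and descending plane partitions. J. Combin. Theory Ser. A, 34, 340--359.
\bibitem{Nar} Narayanan, H. (2006). On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients. J. Algebraic Combin., 24, 347--354.
\bibitem{Propp} Propp, J. (2001). The many faces of alternating-sign matrices. Discrete Math. Theor. Comput. Sci. Proc., AA, 43--58.
\bibitem{Str} Strassen, V. (1973). Vermeidung von Divisionen. J. Reine Angew. Math., 264, 184--202.
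\bibitem{Val1} Valiant, L. G. (1979). The complexity of computing the permanent. Theoret. Comput. Sci., 8, 189--201.
\bibitem{Val2} Valiant, L. G. (1979). The complexity of enumeration and reliability problems. SIAM J. Comput., 8, 410--421.
\bibitem{Wil} Wilson, G. (1998). Collisions of Calogero--Moser particles and an adelic Grassmannian. Invent. Math., 133, 1--41.
\bibitem{Zeil} Zeilberger, D. (1996). Proof of the alternating sign matrix conjecture. Electron. J. Combin., 3(2), R13.
\end{thebibliography}

\end{document}
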